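# Perverse motives and the six functors on arithmetic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Artin motives have a perverse motivic t-structure in dimension at most 2, but they are not stable under direct images or duality. For schemes of finite type over $\mathbb Z$ of dimension at most 2, we enlarge them to a full tensor subcategory of étale motives on which the six functors are defined, for a class of morphisms containing quasi-finite maps and alterations. We construct the perverse motivic t-structure on this category, with integral coefficients. The category is the derived category of its heart, Artin vanishing holds, and the $\ell$-adic realization is fully faithful on the heart when $\ell$ is invertible. Rationally, the heart has a weight filtration with semisimple graded pieces. The analogous t-structure in dimension 3 would imply Parshin's conjecture for all products of surfaces.

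## Introduction

Étale motives come with six functors and $\ell$-adic realizations [Ay, CD16]. Beilinson's conjectures [Be1] predict that they also have a perverse t-structure. Its heart should have weights, and its derived category should give back the motives.

This picture is known only on small subcategories. With rational coefficients, Levine and Wildeshaus treated Artin–Tate motives over number fields [Le, Wi1], and Scholbach extended their results to number rings [Sch]. Ruimy reached dimension 2 and integral coefficients: he constructed the perverse motivic t-structure on Artin motives over excellent schemes of dimension at most 2, and this bound is optimal [Ru].

Artin motives lack half of the six functors. If $j$ is an open immersion, $j_*\mathbb 1$ is usually not Artin. In [Ru] it is replaced by the Artin truncation $\omega^0j_*\mathbb 1$, but $\omega^0$ does not preserve constructibility integrally. There is no Verdier duality either, and the intersection complex of a normal surface need not be Artin.

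The cost of restoring these functors can be seen on the cone over a curve $C$. At the vertex, $j_*\mathbb 1$ contains $h^1(C)$. A tensor category stable under $j_*$ must therefore contain all products of curves at closed points, and for the same reason Tate twists along divisors. We show that for schemes of finite type over $\mathbb Z$ these additions are compatible with a t-structure.

An *arithmetic scheme* will be a separated scheme of finite type over $\mathbb Z$ of dimension at most 2. This includes singular surfaces over finite fields and all models of curves over number fields.

**Definition** (see 1.2.3). A constructible étale motive on an arithmetic scheme $S$ is an *extended Artin motive* if its rational stalk at each point $x$ is:

- Artin, when $\dim\overline{\{x\}}=2$;
- Artin–Tate, when $k(x)$ is a number field;
- built from Artin motives and products of curves over $\mathbb F_p$, with any Tate twists, when $k(x)$ is a finite or global field of characteristic $p$.

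With coefficients in $R=\mathbb Z$ or $\mathbb Q$, these motives form a full subcategory $\mathcal E(S,R)$ of étale motives.

Call a morphism *admissible* if it is generically finite onto its image on each 2-dimensional component of its source. Quasi-finite morphisms, alterations, and all morphisms whose source has dimension at most 1 are admissible.

**Theorem 1** (1.3.1, 3.1.1, 3.2.1). *The categories $\mathcal E(-,R)$ contain the constructible Artin motives. They are stable under $\otimes$ and $\underline{\mathrm{Hom}}$, and under $f^*,f_*,f_!,f^!$ for $f$ admissible. They have a bounded t-structure for which the reduced $\ell$-adic realizations are perverse t-exact and jointly conservative. If $f$ is admissible and affine, then $f_*$ is right t-exact and $f_!$ is left t-exact.*

We write $\mathrm M_{\rm perv}(S,R)$ for the heart. It contains Ruimy's perverse Artin motives, since both t-structures are detected by the realizations.

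### Summary of the paper

- Section 1 defines $\mathcal E(S,R)$ and proves its stability under the six functors.
- Section 2 constructs the t-structure over residue fields, first rationally and then integrally.
- Section 3 glues these t-structures and studies the heart.
- Section 4 explains what dimension 3 would require.

### The heart

**Theorem 2** (3.3.1, 3.3.2, 3.4.1, 3.5.1). *Let $S$ be an arithmetic scheme.*

1. *The category $\mathrm M_{\rm perv}(S,R)$ is noetherian, and $\mathcal D^b(\mathrm M_{\rm perv}(S,R))\to\mathcal E(S,R)$ is an equivalence.*
2. *If $\ell$ is invertible on $S$ and $M,N\in\mathrm M_{\rm perv}(S,R)$, then*
$$\mathrm{Hom}(M,N)\otimes\mathbb Z_\ell\xrightarrow{\ \sim\ }\mathrm{Hom}(\rho_\ell M,\rho_\ell N).$$
3. *Every object of $\mathrm M_{\rm perv}(S,\mathbb Q)$ has finite length and a functorial, strict weight filtration with semisimple graded pieces.*

Beilinson's proof of the analogue of (1) for sheaves [Be2] uses unipotent nearby cycles. Ruimy and Tubach point out that this argument is unavailable for integral motives [RT]. The proof given here uses only the exactness of affine open immersions.

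### Inputs and limits

The arithmetic inputs are the theorems of Borel and Soulé on number fields, and the Tate conjecture for abelian varieties over finite fields together with its consequences due to Kahn [Ka]. This case of the Tate conjecture is recent. Milne deduced it from the Hodge conjecture for CM abelian varieties [Mi1], which is proved in [OAI]; see [Mi2, Theorem 3.1]. We use it only through Theorem 1.2.1.

The gluing from points follows [BBD] and Vaish [Va], and is used in the same way for Nori motives in [RT]. Bondarko showed how motivic t-structures over fields would give one over a base [Bo2]. The implication from rational to integral coefficients is obtained in [RT] for all motives in characteristic zero. Here we need it for a subcategory and in every characteristic, so we prove it directly.

We do not construct the motivic t-structure on all motives, nor in dimension 3 or more. We also do not allow Tate twists at the generic point of a surface, which is why morphisms must be admissible. Allowing them would require the Beilinson–Soulé conjecture for function fields of surfaces.

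## Notations and conventions

### t-structures

Categories are stable $\infty$-categories and t-structures are cohomological.

Let $\mathcal D$ have a bounded t-structure with heart $\mathcal A$. A map $M\to N[n]$, with $M,N\in\mathcal A$, is *effaceable* if it is killed by some epimorphism $M'\to M$. The functor $\mathcal D^b(\mathcal A)\to\mathcal D$ is an equivalence if and only if all such maps with $n\geq2$ are effaceable [BBD, 3.1.16].

Suppose this holds in degrees $2,\dots,n-1$. Then a map of degree $n$ is effaceable if and only if it is killed by some monomorphism $N\to N'$, because both conditions say that it is a Yoneda class.

### Schemes and sheaves

For a point $x$ of an arithmetic scheme, put $\delta(x)=\dim\overline{\{x\}}$. It equals the transcendence degree of $k(x)$ over its prime field, plus one in characteristic zero. We also write it $\delta(k(x))$. A morphism $f$ is admissible exactly when $\delta(x)=2$ implies $\delta(f(x))=2$.

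Throughout, $R$ is $\mathbb Z$ or $\mathbb Q$, and $R_\ell=R\otimes\mathbb Z_\ell$. The category $\mathcal D^b_c(S[1/\ell],R_\ell)$ has the perverse t-structure attached to $\delta$. On lisse complexes over a regular connected scheme of dimension $d$, it is the ordinary t-structure shifted by $d$. Over a field we use the ordinary t-structure.

## 1. Extended Artin motives

### 1.1. Étale motives

Let $\mathcal{DM}_c(S,R)$ be the category of constructible étale motives. Write $h(X)=f_*\mathbb 1$ for $f\colon X\to S$. As in [Ru], the reduced realization
$$\bar\rho_\ell\colon\mathcal{DM}_c(S,R)\to\mathcal D^b_c(S[1/\ell],R_\ell)$$
is restriction to $S[1/\ell]$ followed by $\rho_\ell$. We use the following facts from [CD16, §§5–7] and [CD19, §§14–15].

**(E1)** The six functors preserve constructibility. They commute with $M\mapsto M_{\mathbb Q}$ and with $\bar\rho_\ell$. Localization and proper base change hold. Pullback along a finite surjective radicial map is an equivalence, so we may assume schemes to be reduced.

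**(E2)** For constructible $M,N$ we have $\mathrm{Hom}(M,N)\otimes\mathbb Q=\mathrm{Hom}(M_{\mathbb Q},N_{\mathbb Q})$.

**(E3)** If $\eta$ is a generic point of $S$, then $\mathcal{DM}_c(k(\eta),R)$ is the colimit of the $\mathcal{DM}_c(U,R)$ over open neighbourhoods $U$ of $\eta$. Every constructible motive is dualizable on a small enough $U$.

**(E4)** In characteristic $p$, the prime $p$ acts invertibly. If $\ell$ is invertible, $\rho_\ell$ induces an equivalence on mapping spectra modulo $\ell$. In particular, it is bijective on $\mathrm{Hom}(M,N)$ when $M$ or $N$ is killed by a power of $\ell$. Over a field $F$, the constructible motives killed by a power of $\ell$ are identified with the objects of $\mathcal D^b_c(F,\mathbb Z_\ell)$ having finite cohomology.

(Every such complex does occur. After restriction to an $\ell$-Sylow subgroup of a finite Galois group through which the action factors, a finite $\ell$-primary module is an iterated extension of copies of $\mathbb Z/\ell$. The original module is a summand of the induced one.)

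**(E5)** Let $a\colon S\to\operatorname{Spec}\mathbb Z$ be the structure map and put $K_S=a^!\mathbb Q(-1)[2]$. The functor $\mathbb D=\underline{\mathrm{Hom}}(-,K_S)$ is an anti-involution of $\mathcal{DM}_c(S,\mathbb Q)$ which exchanges $*$ and $!$. If $S$ is regular and connected of dimension $d$, then $K_S=\mathbb Q(d-2)[2d]$.

### 1.2. Definition and basic facts

Curves are not assumed to be geometrically connected. The next statement combines [Mi2, Theorem 3.1] with [Ka, Théorème 1.10, Corollaires 2.1–2.2].

**Theorem 1.2.1.** *Let $Y$ be a product of smooth projective curves over $\mathbb F_p$ and let $\ell\ne p$. Then $H^m(Y,\mathbb Q(n))=0$ for $m\neq2n$, and the cycle map*
$$\mathrm{CH}^n(Y)\otimes\mathbb Q_\ell\to H^{2n}(Y_{\overline{\mathbb F}_p},\mathbb Q_\ell(n))^{\rm Frob}$$
*is bijective.*

For such a $Y$, write its Chow–Künneth decomposition as $h(Y)=\bigoplus_m\mathsf H^m(Y)[-m]$. Let $\mathcal P_p$ be the category of summands of finite sums of objects $\mathsf H^m(Y)(n)$. We give $\mathsf H^m(Y)(n)$ and its summands the weight $m-2n$.

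The category $\mathcal P_p$ is stable under tensor products and duals. For $P\in\mathcal P_p$, the theorem gives
$$\mathrm{Hom}(\mathbb Q,P[n])=0\quad(n\ne0),\qquad \mathrm{Hom}(\mathbb Q,P)\otimes\mathbb Q_\ell=\rho_\ell(P)^{\rm Frob}.\tag{1.2.2}$$

Frobenius acts semisimply on $\rho_\ell(P)$. Hence all endomorphism algebras in $\mathcal P_p$ are finite-dimensional and semisimple, and $\mathcal P_p$ is a semisimple abelian category. Finite sums of shifts of its objects therefore form a thick subcategory. By normalization and localization, this subcategory contains $h(C)$ for every proper or smooth $\mathbb F_p$-scheme $C$ of dimension at most 1.

**Definition 1.2.3.** Let $X$ be an integral arithmetic scheme with function field $F$, or let $X=\operatorname{Spec}F$. A *constant motive* on $X$ is:

- the object $\mathbb Q$, if $\delta(F)=2$;
- an object $\mathbb Q(n)$, if $F$ is a number field;
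- the pullback of an object of $\mathcal P_p$, if $\delta(F)\leq1$ and $F$ has characteristic $p$.

Let $\mathcal P(F)$ be the category of summands of finite sums of objects $e_*P$, where $e\colon\operatorname{Spec}L\to\operatorname{Spec}F$ is a finite separable extension and $P$ is constant on $L$. Let $\mathcal E(F,\mathbb Q)$ be the thick subcategory it generates.

For $S$ an arithmetic scheme, or the spectrum of one of its residue fields, set
$$\mathcal E(S,R)=\{M\in\mathcal{DM}_c(S,R)\mid (M_x)_{\mathbb Q}\in\mathcal E(k(x),\mathbb Q)\text{ for all }x\in S\}.$$

The category $\mathcal P(F)$ is stable under tensor products and duals. These categories are preserved by pullback and pushforward along finite extensions, using (E1) in the inseparable case. They are also preserved by pullback from a finite field to a global function field.

If $F$ is finite, every motive over $F$ is a summand of the pullback of its pushforward to $\mathbb F_p$. Thus $\mathcal E(F,\mathbb Q)$ contains the motive of every proper curve over $F$.

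### 1.3. The six functors

**Theorem 1.3.1.** *The categories $\mathcal E(S,R)$ contain the constructible Artin motives. They are stable under $\otimes$ and $\underline{\mathrm{Hom}}$, and under $f^*,f_*,f_!,f^!$ for $f$ admissible. The categories $\mathcal E(S,\mathbb Q)$ are stable under $\mathbb D$.*

Call a motive on $S$ *elementary* if it has the form $f_*P[d]$, where $f\colon X\to S$ is proper and admissible, $X$ is regular and connected of dimension $d$, and $P$ is constant on $X$.

*Proof.* By (E1) we may take $R=\mathbb Q$. The assertions on Artin motives and on $\otimes$ are checked on stalks.

Let $f$ be admissible. Each extension $k(x)/k(f(x))$ is either finite, or a global function field over a finite field. Hence $f^*$ preserves $\mathcal E$.

By Lemma 1.3.2 below, elementary motives generate $\mathcal E$. They are preserved by proper admissible direct images. They are also preserved by duality, since
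$$\mathbb D(f_*P[d])=f_*P^\vee(d-2)[d].$$

Extension by zero preserves $\mathcal E$. A compactification of an admissible morphism in which the source is dense is again admissible. So $f_!$ preserves $\mathcal E$. The remaining cases follow from
$$f_*=\mathbb Df_!\mathbb D,\qquad f^!=\mathbb Df^*\mathbb D,\qquad\underline{\mathrm{Hom}}(M,N)=\mathbb D(M\otimes\mathbb DN).\qquad\square$$

**Lemma 1.3.2.** *Let $S$ be an arithmetic scheme.*

1. *Elementary motives lie in $\mathcal E(S,\mathbb Q)$.*
2. *If $\eta$ is a generic point of $S$, then $\mathcal E(k(\eta),R)=\operatorname{colim}_{U\ni\eta}\mathcal E(U,R)$.*
3. *As a thick subcategory, $\mathcal E(S,\mathbb Q)$ is generated by the elementary motives for which $X\to f(X)$ is generically finite.*

*Proof.* (1) We compute the stalk at $s\in S$ by proper base change. If the fibre $X_s$ is finite, we use stability under finite pushforward.

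Otherwise $X_s$ has a point $x$ with $\delta(x)>\delta(s)$. Admissibility forces $\delta(x)=1$ and $\delta(s)=0$ for every such point. So $X_s$ is a proper scheme of dimension 1 over a finite field. The restriction of $P$ to $X_s$ comes from $\mathcal P_p$, and the stalk $h(X_s)\otimes P[d]$ lies in $\mathcal E(k(s),\mathbb Q)$.

(2) Let $e_*P$ be a generator over $k(\eta)$, attached to an extension $L$. Normalize $\overline{\{\eta\}}$ in $L$ and resolve the singularities [Li2]. This gives $f\colon X\to S$ such that $f_*P[d]$ is elementary, of the type considered in (3), with stalk $e_*P[d]$ at $\eta$.

Now let $M$ be constructible near $\eta$ with $M_\eta\in\mathcal E(k(\eta),R)$. By (E3), on a small $U$ the motive $M_{\mathbb Q}$ lies in the thick subcategory generated by the restrictions of finitely many such elementary motives. By (1), $M|_U\in\mathcal E(U,R)$. Together with (E3), this proves (2).

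(3) Let $\mathcal T$ be the thick subcategory in question and let $M\in\mathcal E(S,\mathbb Q)$. Choose $j\colon U\to S$ as in (2), with closed complement $i\colon Z\to S$. By noetherian induction, $\mathcal T$ contains $i_*\mathcal E(Z,\mathbb Q)$. By localization it contains $j_!j^*E$ for each of the elementary motives $E$ chosen in (2). Hence it contains $j_!j^*M$, and therefore $M$. $\square$

## 2. The t-structure over fields

In this section $F$ is a finitely generated field with $\delta(F)\leq2$, and $\ell$ ranges over the primes invertible in $F$.

### 2.1. Rational coefficients

**Proposition 2.1.1.** *The category $\mathcal E(F,\mathbb Q)$ has a bounded t-structure whose heart consists of the iterated extensions of objects of $\mathcal P(F)$. Moreover:*

1. *The category $\mathcal P(F)$ is semisimple, and each $\rho_\ell$ is t-exact and conservative.*
2. *For $M,N$ in the heart and $n\geq2$, we have $\mathrm{Hom}(M,N[n])=0$.*
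3. *For $M\leq0$ and $N\geq0$, the map*
$$\mathrm{Hom}(M,N[n])\otimes\mathbb Q_\ell\to\mathrm{Hom}(\rho_\ell M,\rho_\ell N[n])$$
*is bijective for $n\leq0$ and injective for $n=1$.*

*Proof.* For $A\in\mathcal P(F)$, the Galois representation $\rho_\ell A$ is semisimple. By Lemma 2.1.2 below, $\mathrm{End}(A)$ is a finite-dimensional semisimple algebra. So $\mathcal P(F)$ is semisimple.

We now argue as in [Le]. Let $\mathcal D^{\leq0}$ and $\mathcal D^{\geq0}$ be the extension closures of the objects $A[a]$ with $A\in\mathcal P(F)$ and $a\geq0$, respectively $a\leq0$. Orthogonality follows from the lemma.

Consider an iterated extension of shifts of simple objects. Suppose that two consecutive factors occur in a triangle $A[a]\to E\to B[b]$ with $a<b$. The connecting map lies in $\mathrm{Hom}(B,A[a+1-b])$, so it is zero or an isomorphism. We can accordingly exchange or cancel the two factors. After finitely many steps the shifts are non-increasing, which gives the truncation triangle.

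This defines a bounded t-structure on the stable subcategory generated by $\mathcal P(F)$. A category with a bounded t-structure is idempotent complete, so this subcategory is $\mathcal E(F,\mathbb Q)$.

Simple objects have nonzero realizations in degree 0, which gives (1). Assertion (2) follows from the lemma by dévissage. So does (3), since it says that the cone of the map of mapping spectra has no cohomology in degrees $\leq0$. $\square$

**Lemma 2.1.2.** *Let $A,B\in\mathcal P(F)$. Then $\mathrm{Hom}(A,B[n])=0$ for $n\neq0,1$. The comparison map of 2.1.1(3) is bijective for $n=0$ and injective for $n=1$.*

*Proof.* By duality and adjunction, it suffices to treat $\mathrm{Hom}_L(\mathbb Q,P[n])$, where $L/F$ is finite and $P$ is constant. If $L$ is a finite field, this is (1.2.2). If $\delta(L)=2$, then $P=\mathbb Q$, and the group is $\mathbb Q$ for $n=0$ and zero otherwise.

Let $L$ be a number field and $P=\mathbb Q(m)$. By Borel's theorem, the group vanishes unless $n=m=0$, or $n=1$ and $m\geq1$; see [Bor] and [Sch, §3]. For $m=1$, injectivity follows from Kummer theory applied to groups of $\Sigma$-units, for finite sets of places $\Sigma$. For $m\geq2$, it is Soulé's theorem that the Chern class embeds $K_{2m-1}(L)\otimes\mathbb Q_\ell$ in $H^1(L,\mathbb Q_\ell(m))$ [So].

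Finally, let $L$ be the function field of a smooth affine curve $U$ over $\mathbb F_p$. We have $h(U)=\mathsf H^0\oplus\mathsf H^1[-1]$ with $\mathsf H^0,\mathsf H^1\in\mathcal P_p$. By (1.2.2), realization followed by passage to $\overline{\mathbb F}_p$ gives an isomorphism
$$\mathrm{Hom}_U(\mathbb Q,P[n])\otimes\mathbb Q_\ell\xrightarrow{\ \sim\ }H^n(U_{\overline{\mathbb F}_p},\rho_\ell P)^{\rm Frob}.$$
This proves the three assertions over $U$. Since $G_L\to\pi_1(U)$ is surjective, the map $H^n(U,\rho_\ell P)\to H^n(L,\rho_\ell P)$ is bijective for $n=0$ and injective for $n=1$. We conclude by taking the colimit over $U$. $\square$

### 2.2. Integral coefficients

**Proposition 2.2.1.** *For $M\in\mathcal E(F,\mathbb Z)$, declare $M\leq0$ if $\rho_\ell M\leq0$ for all $\ell$, and $M\geq0$ if $\rho_\ell M\geq0$ for all $\ell$. This defines a bounded t-structure with noetherian heart.*

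*Proof.* Let $M\leq0$ and $N\geq1$. By (E2) and 2.1.1, the group $\mathrm{Hom}(M,N)$ is torsion. Its $\ell$-torsion subgroup is a quotient of
$$\mathrm{Hom}(M,(N/\ell)[-1])=\mathrm{Hom}(\rho_\ell M,(\rho_\ell N/\ell)[-1]),$$
where $N/\ell$ is the cone of multiplication by $\ell$. The last group vanishes because its target lies in degrees $\geq1$. The characteristic exponent acts invertibly, so $\mathrm{Hom}(M,N)=0$.

Now let $M$ be arbitrary. By Lemma 2.2.2 below and (E2), there is a map $A\to M$ whose rationalization is a nonzero multiple of $\tau^{\leq0}M_{\mathbb Q}\to M_{\mathbb Q}$. The complexes $\tau^{\geq1}\rho_\ell A$ have finite cohomology, and by the same lemma they vanish for almost all $\ell$. By (E4), their sum is a constructible torsion motive $T$, and the truncation maps lift to a map $A\to T$. Replacing $A$ by its fibre, we may assume $A\leq0$.

Let $B$ be the cone of $A\to M$. In the same way, the complexes $\tau^{\leq0}\rho_\ell B$ define a constructible torsion motive $T'$ with a map $T'\to B$. Its cone $B'$ satisfies $B'\geq1$. The fibre of $M\to B'$ is an extension of $T'$ by $A$, so it is $\leq0$. This is the truncation triangle.

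Boundedness follows from Lemma 2.2.2(2). An ascending chain of subobjects in the heart becomes rationally stationary. After dividing by one of its terms, it is a chain of torsion subobjects of some object $M$. Their realizations lie in $\bigoplus_\ell(\rho_\ell M)_{\rm tors}$, which is finite by the lemma. So the chain is stationary. $\square$

**Lemma 2.2.2.**

1. *Every object of $\mathcal E(F,\mathbb Q)$ has the form $M_{\mathbb Q}$ with $M\in\mathcal E(F,\mathbb Z)$.*
2. *For $M\in\mathcal E(F,\mathbb Z)$, the cohomology of $\rho_\ell M$ is torsion-free for almost all $\ell$.*

*Proof.* (1) Let $\mathcal T\subset\mathcal{DM}_c(F,\mathbb Z)$ be the subcategory of objects killed by a nonzero integer. By (E2), the Verdier quotient by $\mathcal T$ is a dense full subcategory of $\mathcal{DM}_c(F,\mathbb Q)$.

By (E4), the category $\mathcal T$ has a bounded t-structure, so $K_{-1}(\mathcal T)=0$ by [AGH, Theorem 1.1]. The localization sequence shows that rationalization is surjective on $K_0$. By Thomason's classification of dense subcategories [Th], it is essentially surjective.

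(2) A rational isomorphism comes from an integral map whose cone is killed by a nonzero integer. Hence the property depends only on $M_{\mathbb Q}$. By (1), we may regard it as a property of objects of $\mathcal E(F,\mathbb Q)$.

It is stable under sums, summands, shifts, twists and finite pushforward. It holds for the unit and for products of smooth projective curves. So it holds on $\mathcal P(F)$.

Suppose it holds for the outer terms of a triangle whose connecting maps vanish on $\mathbb Q_\ell$-cohomology. Lift the triangle to integral motives. For almost all $\ell$, the connecting maps on $\mathbb Z_\ell$-cohomology have torsion-free targets, so they vanish too. The property then holds for the middle term. We apply this to composition series in the rational heart, and then to rational truncation triangles. $\square$

**Proposition 2.2.3.** *For $R=\mathbb Z$ or $\mathbb Q$, the category $\mathcal E(F,R)$ is the bounded derived category of its heart.*

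*Proof.* For $R=\mathbb Q$ this is 2.1.1(2). Let $R=\mathbb Z$ and let $\varphi\colon M\to N[n]$ with $M,N$ in the heart and $n\geq2$. Then $\varphi$ is killed by an integer $m$ invertible in $F$, so it factors through $(N/m)[n-1]$. This object has finite cohomology in degrees $-n$ and $1-n$. Treating these two degrees in turn, it suffices to efface maps $\psi\colon M\to T[r]$, where $T$ is a finite Galois module and $r\geq1$.

For $r=1$, use the extension defined by $\psi$. For $r\geq2$, the image of $\psi$ over a separable closure lies in
$$\bigoplus_\ell\mathrm{Ext}^r_{\mathbb Z_\ell}(\rho_\ell M,\rho_\ell T)=0.$$
Thus $e^*\psi=0$ for some finite separable extension $e$, and the epimorphism $e_!e^*M\to M$ kills $\psi$. $\square$

## 3. The perverse motivic t-structure

Let $S$ be an arithmetic scheme. In the noetherian inductions below, $\eta$ is a generic point of $S$ and $d=\delta(\eta)$. We let $j\colon U\to S$ be a regular, connected, affine open neighbourhood of $\eta$, which we shrink as needed, and $i\colon Z\to S$ its closed complement.

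### 3.1. Gluing

**Theorem 3.1.1.** *For $M\in\mathcal E(S,R)$, declare $M\leq0$ if every $\bar\rho_\ell M$ lies in perverse degrees $\leq0$, and $M\geq0$ if every $\bar\rho_\ell M$ lies in perverse degrees $\geq0$. This defines a bounded t-structure. The functors $\bar\rho_\ell$ are t-exact and jointly conservative.*

*Proof.* We use noetherian induction on $S$. The functors $j^*,j_*,i^*,i_*,i^!$ preserve $\mathcal E$ by Theorem 1.3.1, and they commute with the realizations. Therefore:

- $M\leq0$ if and only if $j^*M\leq0$ and $i^*M\leq0$;
- $M\geq0$ if and only if $j^*M\geq0$ and $i^!M\geq0$.

If $j^*M$ is dualizable, all its realizations are lisse. Each $U[1/\ell]$ is connected, or empty when $\ell$ is the characteristic of $k(\eta)$. Hence in this case
$$j^*M\leq0\iff M_\eta\leq-d,\qquad j^*M\geq0\iff M_\eta\geq-d.\tag{3.1.2}$$
Thus a single open set $U$ works for all primes at once.

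**Step 1: orthogonality.** Let $\varphi\colon M\to N$ with $M\leq0$ and $N\geq1$. By Section 2, $\varphi_\eta=0$, so we may assume $j^*\varphi=0$. Then $\varphi$ comes from a map $i^*M\to i^!N$. This map vanishes by induction.

**Step 2: truncation.** Let $M\in\mathcal E(S,R)$. By Lemma 1.3.2(2), the triangle
$$\tau^{\leq-d}M_\eta\to M_\eta\to\tau^{>-d}M_\eta$$
spreads to a triangle $A\to j^*M\to B$ of dualizable objects of $\mathcal E(U,R)$. By (3.1.2), $A\leq0$ and $B\geq1$. As in [BBD, 1.4.10], put
$$M'=\operatorname{fib}(M\to j_*B),\qquad M''=\operatorname{fib}(M'\to i_*\tau^{\geq1}i^*M'),$$
where the truncation on $Z$ exists by induction. Let $C$ be the cone of $M''\to M$. Then
$$j^*M''=A,\quad i^*M''=\tau^{\leq0}i^*M',\quad j^*C=B,\quad i^!C=\tau^{\geq1}i^*M'.$$
So $M''\leq0$ and $C\geq1$.

**Step 3: the remaining assertions.** For small $U$, the objects $j^*M$, $i^*M$ and $i^!M$ are bounded, so $M$ is bounded. The realizations are t-exact by definition. An object killed by all of them is both $\leq0$ and $\geq1$, so it is zero by Step 1. $\square$

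### 3.2. Artin vanishing

**Corollary 3.2.1.** *Let $f$ be admissible and affine. Then $f_*$ is right t-exact and $f_!$ is left t-exact. If $f$ is also quasi-finite, both functors are t-exact. With rational coefficients, $\mathbb D$ exchanges the two halves of the t-structure.*

*Proof.* These functors preserve $\mathcal E$ and commute with the realizations. So the assertions follow from the corresponding ones for $\ell$-adic complexes, that is, from Gabber's affine Lefschetz theorem and duality [ILO, XV and XVII]. $\square$

In particular $j_!$ and $j_*$ are t-exact. By localization, $i^*$ sends the heart to objects in degrees $-1$ and $0$.

### 3.3. The derived category of the heart

**Theorem 3.3.1.** *The functor $\mathcal D^b(\mathrm M_{\rm perv}(S,R))\to\mathcal E(S,R)$ is an equivalence.*

*Proof.* Let $\varphi\colon M\to N[n]$ with $M,N$ in the heart and $n\geq2$. We show that $\varphi$ is effaceable, by noetherian induction on $S$ and then by induction on $n$. In degree $n$ we may therefore pass freely between killing a map by an epimorphism and killing it by a monomorphism.

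**Step 1: the case $N=i_*N_0$.** By adjunction, $\varphi$ is a map $i^*M\to N_0[n]$, and $i^*M$ lies in degrees $-1$ and $0$. Its restriction to ${}^pH^{-1}(i^*M)[1]$ is a class of degree $n-1\geq1$. By the theorem on $Z$, a monomorphism $N_0\to N_1$ kills this class.

The resulting map $i^*M\to N_1[n]$ comes from a map ${}^pH^0(i^*M)\to N_1[n]$. A second monomorphism $N_1\to N_2$ kills that map. Thus the monomorphism $N\to i_*N_2$ kills $\varphi$.

**Step 2: the general case.** By Proposition 2.2.3, some monomorphism kills $\varphi_\eta$. After shrinking $U$, it spreads to a map $j^*N\to N'$ which kills $j^*\varphi$. Applying (3.1.2) to $N'$ and to the cone, we may assume that this map is a monomorphism in the heart.

The object $j_*N'$ lies in the heart, and the adjoint map $u\colon N\to j_*N'$ kills $\varphi$. Hence the composite $M\to\operatorname{im}(u)[n]$ is killed by a monomorphism, and therefore by an epimorphism $M'\to M$.

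The restriction of $\varphi$ to $M'$ then lifts to $\ker(u)[n]$. Since $\ker(u)$ is supported on $Z$, Step 1 shows that this lift is effaceable. So $\varphi$ is effaceable. $\square$

**Proposition 3.3.2.** *The category $\mathrm M_{\rm perv}(S,R)$ is noetherian.*

*Proof.* An ascending chain of subobjects of $M$ becomes stationary at $\eta$, by Section 2. After dividing by one term, we may assume that all its terms vanish at $\eta$.

Choose $U$ such that $j^*M$ is dualizable. A lisse perverse sheaf on a regular connected scheme has no nonzero subobject with smaller support. So every term of the chain is supported on $Z$, and is contained in $i_*{}^pH^0(i^!M)$. We conclude by noetherian induction. $\square$

### 3.4. Full faithfulness of the realization

**Theorem 3.4.1.** *Assume that $\ell$ is invertible on $S$. Let $M,N\in\mathcal E(S,R)$ with $M\leq0$ and $N\geq0$. Then*
$$\mathrm{Hom}(M,N[n])\otimes\mathbb Z_\ell\to\mathrm{Hom}(\rho_\ell M,\rho_\ell N[n])$$
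*is bijective for $n\leq0$ and injective for $n=1$.*

*Proof.* Let $C_S(M,N)$ be the cone of the corresponding map of mapping spectra. We must show that $H^nC_S(M,N)=0$ for $n\leq0$. By (E4), $\ell$ acts invertibly on this cone, so we may take $R=\mathbb Q$.

Localization gives a triangle
$$C_Z(i^*M,i^!N)\to C_S(M,N)\to C_U(j^*M,j^*N).$$
By noetherian induction, $H^nC_S\to H^nC_U$ is injective for $n\leq0$. It is therefore enough to show that $\operatorname{colim}_UH^nC_U=0$ in these degrees. Consider the maps
$$\mathrm{Hom}(M_\eta,N_\eta[n])\otimes\mathbb Q_\ell\xrightarrow{\ \alpha\ }\operatorname*{colim}_U\mathrm{Hom}_U(\rho_\ell M,\rho_\ell N[n])\xrightarrow{\ \beta\ }\mathrm{Hom}(\rho_\ell M_\eta,\rho_\ell N_\eta[n]).$$

For small $U$ the realizations are lisse, and $G_{k(\eta)}\to\pi_1(U)$ is surjective. Hence $\beta$ is bijective for $n\leq0$. By 2.1.1(3), the composite $\beta\alpha$ is bijective for $n\leq0$ and injective for $n=1$. The same then holds for $\alpha$, which gives the required vanishing by (E3). $\square$

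### 3.5. Simple objects and weights

**Theorem 3.5.1.** *Every object of $\mathrm M_{\rm perv}(S,\mathbb Q)$ has finite length. Each simple object $A$ has an integer weight $w(A)$, such that $A[-w(A)]$ is a Chow motive over $S$. Every object has a unique finite increasing filtration $W$ whose $n$-th graded piece is a sum of simple objects of weight $n$. All morphisms are strictly compatible with $W$.*

*Proof.* Let $E=f_*P[d]$ be a generator as in 1.3.2(3). By Lemma 3.5.2 below, it is a finite sum of simple objects of the heart. Consider the motives whose cohomology objects have finite length, with all constituents among the summands of such generators. They form a thick subcategory, which must be all of $\mathcal E(S,\mathbb Q)$. This proves finite length, and shows that every simple object is a summand of some $E$.

Recall that Chow motives over $S$ are the summands of sums of objects $g_*\mathbb Q(m)[2m]$, where $g$ is proper with regular source. They have no maps of positive degree between them [Hé, Bo1].

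We may assume that $P$ has a single weight $w$, where $\mathbb Q(m)$ has weight $-2m$. Then $E[-w-d]$ is a Chow motive: take the source of $g$ to be $X$, or the product of $X$ with a product of curves over $\mathbb F_p$. Give the simple summands of $E$ the weight $w+d$. For simple $A$ and $B$ we obtain
$$\mathrm{Hom}(A,B[n])=0\quad\text{for }n>w(A)-w(B).$$

The case $n=0$ shows that the weight is well defined. The case $n=1$ shows that $\mathrm{Ext}^1(A,B)=0$ when $w(A)\leq w(B)$. So a composition series can be reordered by increasing weight, and extensions within one weight split. This gives $W$. Uniqueness and strictness follow because objects with disjoint sets of weights have no nonzero maps between them. $\square$

The next lemma is the decomposition theorem for these maps. The splitting in dimension 2 is the one used by Wildeshaus for the motivic intersection complex of a surface [Wi2].

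**Lemma 3.5.2.** *Let $E=f_*P[d]$ be elementary, with $X\to f(X)$ generically finite. Then $E$ is a finite sum of simple objects of $\mathrm M_{\rm perv}(S,\mathbb Q)$.*

*Proof.* We may assume $S=f(X)$. The map $f$ is finite outside a finite set $\iota\colon\Sigma\to S$ of closed points, and $\Sigma$ is empty unless $d=2$. The stalks of $E$ and of $\mathbb DE$ lie in degree $-d$ outside $\Sigma$, and in degrees $\leq0$ on $\Sigma$. Hence $E$ lies in the heart. Moreover, its largest subobject and its largest quotient vanishing at $\eta$ are
$$\iota_*{}^pH^0(\iota^!E)\quad\text{and}\quad\iota_*{}^pH^0(\iota^*E).$$

At a geometric point of $\Sigma$, the map from the first object to the second realizes to the intersection form on the curves of the fibre. This form is negative definite [Li1, §14], so the map is an isomorphism. Thus $E=E'\oplus\iota_*V$, where $E'$ has no nonzero subobject or quotient vanishing at $\eta$. The object $V$ is semisimple by (1.2.2).

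For every $U$, the object $E'$ is the intermediate extension of $j^*E'$. Its generic stalk lies in $\mathcal P(k(\eta))[d]$, so it is a finite sum of simple objects. This decomposition spreads to a small $U$, and then to $E'$ by intermediate extension.

Let $E''$ be one of the resulting summands. For any subobject of $E''$, either that subobject or its cokernel vanishes at $\eta$, and is therefore zero. So $E''$ is simple. $\square$

## 4. Schemes of dimension 3

In dimension 3, stability under direct images brings in the motives of all surfaces. The Frobenius argument below is the one that Geisser [Ge] and Kahn [Ka] use to deduce Parshin's conjecture.

**Proposition 4.1.** *Let $k=\mathbb F_q$. Suppose given thick subcategories $\mathcal C(S)\subset\mathcal{DM}_c(S,\mathbb Q)$, for $k$-varieties $S$ of dimension at most 3. Assume that they contain the unit and are stable under $\otimes$, and under $f^*$ and $f_*$ for immersions $f$. Assume also that $\mathcal C(\operatorname{Spec}k)$ has a t-structure for which some $\rho_\ell$ is t-exact and conservative.*

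*Then, for every product $Y$ of smooth projective surfaces over $k$, the groups $K_n(Y)$ are torsion for $n>0$, and the $\ell$-adic cycle map is injective on $\mathrm{CH}^*(Y)_{\mathbb Q}$.*

*Proof.* First let $Y$ be smooth and projective of dimension at most 2. Let $i$ be the vertex of an affine cone over $Y$, and $j$ its open complement. Blowing up the vertex and using purity gives
$$i^*j_*\mathbb Q=\operatorname{cone}\bigl(c\colon h(Y)(-1)[-2]\to h(Y)\bigr),$$
where $c$ is the hyperplane class, up to sign.

Taking $Y$ to be a point shows that $\mathbb Q(-1)\in\mathcal C(\operatorname{Spec}k)$. In general, the cone of $c^3$ is an iterated extension of negative twists and shifts of the cone of $c$. Since $c^3=0$, this cone has $h(Y)$ as a summand. By stability under tensor products, $\mathcal C(\operatorname{Spec}k)$ contains $h(Y)$ for every product $Y$ of surfaces.

Let $\mathsf H^r$ be the cohomology objects of such an $h(Y)$. By conservativity, only finitely many are nonzero, and $\rho_\ell$ is faithful on the heart. By Deligne's theorem, the Frobenius endomorphism of $\mathsf H^r$ is therefore killed by a rational polynomial whose roots have absolute value $q^{r/2}$.

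Frobenius commutes with all maps of motives and acts on $\mathbb Q(-m)$ by $q^m$. Hence $\mathrm{Hom}(\mathbb Q(-m),\mathsf H^r[a])=0$ for all $a$ unless $r=2m$. It follows that
$$H^{2m-n}(Y,\mathbb Q(m))=\mathrm{Hom}(\mathbb Q(-m),\mathsf H^{2m}[-n]).$$
For $n>0$ this group vanishes by orthogonality, and summing over $m$ gives $K_n(Y)_{\mathbb Q}=0$. For $n=0$ it injects into $\ell$-adic cohomology by faithfulness. $\square$
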